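\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exem}[theorem]{Example}

\def\C{{\mathbb C}}
\def\s{\mathfrak{S}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\fix}{fix}

\title[Two-Sided Coinvariants in Noncommuting Variables]
{A Two-Sided Chevalley--Shephard--Todd Theorem in Noncommuting Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quotient of a free algebra by the two-sided ideal generated by
the invariants of a reductive group. For every representation of a connected
semisimple group, we show that this quotient is a domain of global dimension
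at most two, and we give a basis, minimal relations and the graded character.
The free algebra is recovered, without redundancy, by inserting invariants
between the letters of harmonic polynomials. Once the variables that play no
role in the invariants are removed, this decomposition, the absence of zero
divisors and the bound on the global dimension each characterize connected
semisimple groups. For the symmetric group $\s_n$ the decomposition holds up
to degree $n/2$ and fails in degree $3n-3$.
\end{abstract}

\maketitle

\section{Introduction}

A commutative polynomial ring is sometimes the tensor product of its
invariants and its coinvariants. For a finite group, the theorem of Chevalley,
Shephard and Todd \cite{C,ST} says that this happens exactly when the group is
generated by reflections. For the adjoint action of a semisimple group it is a
theorem of Kostant \cite{Ko}, who also proved that the coinvariant algebra is
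then a domain and a complete intersection. Such representations are
exceptional. Only a short list of representations of simple groups admit the
decomposition \cite{Sc}, and the coinvariant algebra often has zero divisors
or nilpotent elements \cite{KS}.

In noncommuting variables the invariants behave more uniformly. They form a
free algebra, as was shown by Wolf \cite{W} for the symmetric group and by
Kharchenko \cite{Kh} and Lane for any linear group. Bergeron, Reutenauer,
Rosas and Zabrocki \cite{BRRZ} took the quotient of the free algebra by the
\emph{left} ideal generated by the symmetric polynomials and obtained a version
of Chevalley's theorem. The character of their quotient was found in
\cite{BRZ}, and a related factorization of the invariants themselves appears
in \cite{BL}.

The quotient by a left ideal is only a module. To have a coinvariant
\emph{algebra} one must divide by the two-sided ideal. For a reductive group
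$G\subseteq GL(V)$ we therefore consider
\[
R=T/\,T\,T^G_+\,T,
\]
where $T$ is the tensor algebra of $V$. The difficulty is that two invariants
may now occupy overlapping places in a word. Already for a torus, the Hilbert
series of $R$ can be the generating function of the self-avoiding walks on a
lattice. We ask what Chevalley's theorem should say about $R$, and for which
groups it is true.

In this paper we answer both questions. The correct statement is that
invariants may be inserted into every gap of a word, so that
\[
T\;\simeq\;\bigoplus_{d\ge0}R_d\otimes (T^G)^{\otimes(d+1)} .
\]
The role of the reflection groups is played by the connected semisimple
groups. For these, the three properties found by Kostant hold in noncommuting
variables for \emph{every} representation.

In section \ref{sec:harm} we define the two-sided harmonics and the insertion
map. The decomposition above is equivalent to the formula
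\[
\ch R(s)=\frac{1}{1-\chi s+\sum_{d\ge1}\kappa_ds^d},
\]
where $\chi$ is the character of $V$ and the $\kappa_d$ are its free
cumulants.

In section \ref{sec:words} we develop the combinatorics that we need. As in
\cite{BRRZ}, we work with a prefix closed set of leading words. The leading
words of the invariants of a semisimple group are not prefix closed, but those
of the highest weight vectors are. Since a nonzero weight and its negative
cannot both be dominant, the minimal leading words of invariants never overlap.

In section \ref{sec:coinv} we deduce the decomposition for connected semisimple
groups. We give a basis of words for $R$, and we show that $R$ has exactly
$\kappa_d$ minimal relations of degree $d$ and global dimension at most two.
We then prove that its highest weight vectors form a free algebra and that $R$
is a domain. We also obtain a refinement of Wolf's theorem and the exact growth
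rate of $R$.

In section \ref{sec:converse} we prove the converse and arrive at our main
result, Theorem \ref{thm:main}. After the variables that play no role in the
invariants are removed, the decomposition holds if and only if $R$ is a domain,
if and only if $R$ has global dimension at most two, if and only if $G$ is
connected and semisimple.

In section \ref{sec:sym} we return to the symmetric group, for which the
decomposition must eventually fail. We show that it first fails in a degree
between $n/2$ and $3n-3$, and we compute the character of $R$ up to degree
$n/2$ in terms of connected set partitions. For this group our answer is
partial: we determine neither the whole Hilbert series nor the top degree.

\section{The two-sided harmonics}\label{sec:harm}

Let $V$ be a complex vector space of dimension $n\geq1$ and let
$G\subseteq GL(V)$ be a closed reductive subgroup. It need not be connected,
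and in particular it may be finite. Given a basis $X$ of $V$, we identify
$T=\bigoplus_d V^{\otimes d}$ with $\C\langle X\rangle$. Put $A=T^G$. Let $I$ be
the two-sided ideal of $T$ generated by the invariants without constant term,
and let $R=T/I$. Complete reducibility gives $R^G=\C$.

For a graded $G$-module $M$ we write $M(t)$ for its Hilbert series and
$\ch M(t)$ for its graded character. If $\chi$ is the character of $V$, then
$\ch T(t)=1/(1-\chi t)$.

Choose a maximal compact subgroup $K$ of $G$ and a $K$-invariant Hermitian
product on $V$, and extend the product to $T$.

\begin{defn}
The space of \emph{two-sided harmonics} is $H=I^\perp$.
\end{defn}

A homogeneous tensor is thus harmonic when its contraction with every invariant
of positive degree, along every run of consecutive places, is zero. The twisted
derivatives of \cite{BRRZ} correspond to runs at one end of the word. The space
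$H$ is stable under $K$, hence under $G$, and $H\simeq R$ as graded $G$-modules.

A word of length $d$ has $d+1$ gaps, if we count its two ends. For letters
$y_i$ and polynomials $f_i$ we set
\[
(y_1y_2\cdots y_d)[f_0,f_1,\ldots,f_d]=f_0\,y_1\,f_1\,y_2\cdots y_d\,f_d .
\]
By linearity this defines $h[f_0,\ldots,f_d]$ for every $h\in T_d$. The
operation commutes with $GL(V)$, so we have a map of graded $G$-modules
\begin{equation}\label{eq:Phi}
\Phi\colon\bigoplus_{d\ge0}H_d\otimes A^{\otimes(d+1)}\longrightarrow T,
\qquad h\otimes f_0\otimes\cdots\otimes f_d\longmapsto h[f_0,\ldots,f_d].
\end{equation}
It is also a map of $A$-bimodules, where $A$ acts on the left of $f_0$ and on
the right of $f_d$. The summand $d=0$ maps isomorphically onto $A$, and the
other summands are free bimodules.

\begin{lemma}\label{lem:onto}
The map $\Phi$ is surjective. In particular, every irreducible $G$-module that
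occurs in $T$ also occurs in $R$.
\end{lemma}

\begin{proof}
If the $f_i$ are homogeneous, each gap of $h[f_0,\ldots,f_d]$ is a gap of one of
the $f_i$. Inserting an invariant into a gap of an invariant produces an
invariant. Hence the image of $\Phi$ is closed under the insertion of invariants.
Now $T_m=H_m\oplus I_m$, the image contains $H_m$, and $I_m$ is spanned by
insertions of invariants of positive degree into words of length less than $m$.
Surjectivity follows by induction on $m$. The second assertion holds because
$G$ acts trivially on $A$.
\end{proof}

Write $A(t)=\sum_d a_dt^d$. The numbers $a_d=\int_K\chi^d$ are the moments of
$\chi$ for the normalized Haar measure (see \cite{ADF} for a study of these
series). The substitution $s=tA(t)$ is invertible, so there is a unique series
$\kappa(s)=\sum_{d\ge1}\kappa_ds^d$ such that
\begin{equation}\label{eq:kappa}
A(t)=1+\kappa\bigl(tA(t)\bigr).
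\end{equation}
The integers $\kappa_d$ are the \emph{free cumulants} of $\chi$ \cite{Sp}.

\begin{lemma}\label{lem:series}
For each $m\ge0$ the following are equivalent.
\begin{enumerate}
\item $\Phi$ is bijective in all degrees at most $m$.
\item $\ch R(s)\equiv\bigl(1-\chi s+\kappa(s)\bigr)^{-1}$ modulo $s^{m+1}$.
\item $R(s)\equiv\bigl(1-ns+\kappa(s)\bigr)^{-1}$ modulo $s^{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=tA(t)$. The source of $\Phi$ has graded character $A(t)\ch R(s)$. By
\eqref{eq:kappa}, the target has graded character
\[
\frac1{1-\chi t}=\frac{A(t)}{1-\chi s+\kappa(s)} .
\]
Thus (1) implies (2), which implies (3). Condition (3) says that the source and
the target have equal dimensions up to degree $m$, and then (1) follows from
Lemma \ref{lem:onto}.
\end{proof}

The coefficients of the series in (2), viewed as polynomials in $\chi$, are the
free Appell polynomials studied by Anshelevich \cite{Ans}.

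\begin{exem}\label{ex:torus}
Let a torus of rank $r$ act on $\C^{2r}$ with weights
$\pm\epsilon_1,\ldots,\pm\epsilon_r$. Words are walks on ${\mathbb Z}^r$, the
invariants are spanned by the closed walks, and $R$ has a basis of self-avoiding
walks. Lemma \ref{lem:onto} is then the loop erasure inequality used in
\cite{HSS}. The map $\Phi$ is not injective: if $x$ and $y$ have opposite
weights, then $(xy)x=x(yx)$ arises in two ways.
\end{exem}

\section{Combinatorics of leading words}\label{sec:words}

In this section and the next, $G$ is connected and semisimple. Fix a maximal
torus and a Borel subgroup containing it, and let $U$ be the unipotent radical
of the Borel subgroup. We write $V_\lambda$ for the irreducible module of
highest weight $\lambda$.

Choose a linear form on the weights that is positive on the positive roots.
Let $X=\{x_1<x_2<\cdots<x_n\}$ be a basis of weight vectors of $V$, listed so
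that the values of this form weakly decrease. A positive root vector then sends
each letter to a combination of strictly smaller letters. The weight $\wt(w)$ of
a word is the sum of the weights of its letters.

We compare two words of the same length at the \emph{last} place where they
differ. For a nonzero homogeneous $f\in T$, let $LT(f)$ be the largest word that
appears in $f$. For nonzero homogeneous polynomials we have
$LT(fg)=LT(f)LT(g)$ and
\begin{equation}\label{eq:LT}
LT\bigl(h[f_0,\ldots,f_d]\bigr)=LT(h)\bigl[LT(f_0),\ldots,LT(f_d)\bigr].
\end{equation}
Indeed, take any other word in the expansion and look at the last place where it
differs from the right hand side. This place belongs to one of $h,f_0,\ldots,f_d$.
It is the last place where the word chosen from that polynomial differs from its
leading word, so it carries a smaller letter.

\begin{defn}
A word is \emph{dominant} if it is the leading word of a homogeneous element of
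$T^U$. It is \emph{closed} if it is the leading word of a homogeneous element of
$A$. The empty word is closed.
\end{defn}

The space $T^U$ is the sum of its weight spaces. For each dominant word $w$ we
may therefore fix a highest weight vector $f_w\in T$, of weight $\wt(w)$, with
$LT(f_w)=w$. In particular $\wt(w)$ is a dominant weight. The number of dominant
words of length $d$ and weight $\lambda$ is the multiplicity of $V_\lambda$ in
$T_d$. Since $G$ is connected, a highest weight vector of weight zero is
invariant. So the closed words are the dominant words of weight zero, and $A(t)$
is their generating function.

Whether a dominant word can be extended by a letter depends only on its weight.
This is an elementary form of the tensor product rules of \cite{PRV} and
\cite{Li}. We include a proof because we need it for leading words.

\begin{lemma}\label{lem:rule}
For each dominant weight $\lambda$ there is a set $X_\lambda\subseteq X$ with the
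following property. For a word $w$ and a letter $x$, the word $wx$ is dominant if
and only if $w$ is dominant and $x\in X_{\wt(w)}$.
\end{lemma}

\begin{proof}
Let $v$ be a highest weight vector of $V_\lambda$. Given a nonzero element
$z=\sum_y z_y\otimes y$ of $(V_\lambda\otimes V)^U$, let $x$ be the largest letter
with $z_x\ne0$. For a positive root vector $e$, the coefficient of $x$ in $ez=0$
is $ez_x$. Hence $z_x$ is a multiple of $v$. Define $X_\lambda$ to be the set of
letters $x$ that arise in this way. If we filter $(V_\lambda\otimes V)^U$ by the
largest letter, the successive quotients have dimension one for $x\in X_\lambda$
and zero otherwise. Thus $|X_\lambda|$ is the number of irreducible summands of
$V_\lambda\otimes V$.

Let $w$ be dominant, of length $d$ and weight $\lambda$, and embed $V_\lambda$ in
$T_d$ by sending $v$ to $f_w$. An element $z$ as above becomes an element of
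$T_{d+1}^U$ with leading word $wx$. We obtain in this way $\sum_w|X_{\wt(w)}|$
distinct dominant words of length $d+1$, where $w$ runs over the dominant words
of length $d$. This sum is the number of irreducible summands of $T_d\otimes V$,
so there are no others.
\end{proof}

\begin{lemma}\label{lem:words}
Let $u,v,c$ be words.
\begin{enumerate}
\item[(a)] Prefixes and concatenations of dominant words are dominant.
\item[(b)] If $c$ is closed, then $ucv$ is dominant if and only if $uv$ is
dominant, and $ucv$ is closed if and only if $uv$ is closed.
\item[(c)] If $uv$ is closed and $v$ is dominant, then $u$ and $v$ are closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claim about prefixes follows from Lemma \ref{lem:rule}. The claim about
concatenations holds because $T^U$ is an algebra.

(b) If $uv$ is dominant, insert the invariant $f_c$ into $f_{uv}$ after the first
$|u|$ places. The result lies in $T^U$, and by \eqref{eq:LT} its leading word is
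$ucv$. Conversely, if $ucv$ is dominant, then so is $u$. Each letter of $v$ is
preceded by the same total weight in $uv$ as in $ucv$, so $uv$ is dominant by
Lemma \ref{lem:rule}. The statement about closed words follows, since
$\wt(ucv)=\wt(uv)$.

(c) By (a), $u$ is dominant. Hence both $\wt(u)$ and $\wt(v)=-\wt(u)$ are dominant
weights. As $G$ is semisimple, they are zero.
\end{proof}

A \emph{factor} of a word is a subword made of consecutive letters. We say that a
word is \emph{reduced} if it has no nonempty closed factor. A nonempty closed word
is \emph{prime} if all its proper factors are reduced. Thus a word is reduced
exactly when it has no prime factor.

\begin{exem}\label{ex:sl}
For $SL_n$ acting on $\C^n$, write $i$ for $x_i$. The dominant words are the
lattice words, and the closed words are those of rectangular content. For $n=3$
the closed words of length $6$ are
\[
112233,\quad 121323,\quad 1\,\underline{123}\,23,\quad
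12\,\underline{123}\,3,\quad \underline{123}\,123 ,
\]
and only the first two are prime.
\end{exem}

\begin{lemma}\label{lem:concat}
If $r$ is reduced and $w$ is both reduced and dominant, then $rw$ is reduced.
\end{lemma}

\begin{proof}
A nonempty closed factor of $rw$ would have the form $uv$, with $u$ a nonempty
suffix of $r$ and $v$ a prefix of $w$. Then $v$ is dominant, so $u$ is closed by
Lemma \ref{lem:words}(c). This is impossible since $r$ is reduced.
\end{proof}

We can now show that the ambiguity of Example \ref{ex:torus} disappears.

\begin{prop}\label{prop:factor}
Every word can be written in exactly one way as $r[c_0,\ldots,c_d]$, where $r$ is
a reduced word, $d$ is its length and the $c_i$ are closed.
\end{prop}

\begin{proof}
We prove existence by induction on the length. For a reduced word, take all the
$c_i$ empty. Any other word has the form $ucv$ with $c$ closed and nonempty.
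Write $uv=r[c_0,\ldots,c_d]$. The gap between $u$ and $v$ is a gap of some $c_i$,
and inserting $c$ there leaves $c_i$ closed by Lemma \ref{lem:words}(b).

For uniqueness, let $w=c_0y_1c_1\cdots y_dc_d$ with $y_1\cdots y_d$ reduced. We
claim that $c_0$ is the longest closed prefix of $w$. A longer prefix has the form
$c_0y_1c_1\cdots y_i\,p$, where $i\ge1$ and $p$ is a prefix of $c_i$. Suppose that
it is closed. By Lemma \ref{lem:words}(b), the word $y_1\cdots y_i\,p$ is closed.
Since $p$ is dominant, Lemma \ref{lem:words}(c) shows that $y_1\cdots y_i$ is
closed, a contradiction. So $w$ determines $c_0$. If $w\ne c_0$, it also determines
$y_1$, and we apply induction to $c_1y_2\cdots y_dc_d$.
\end{proof}

\section{The coinvariants of a semisimple group}\label{sec:coinv}

We are ready to prove the two-sided form of Chevalley's theorem.

\begin{theorem}\label{thm:chev}
Let $G$ be connected and semisimple. The reduced words form a basis of $R$, the
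map $\Phi$ is an isomorphism, and
\[
\ch R(s)=\frac1{1-\chi s+\kappa(s)} .
\]
\end{theorem}

\begin{proof}
If $c$ is closed and nonempty, the element $uf_cv$ of $I$ allows us to replace the
word $ucv$ by a combination of smaller words of the same length. Hence the reduced
words span $R$. Let $E(s)$ be their generating function, so that $R(s)\le E(s)$
coefficient by coefficient. Lemma \ref{lem:onto} and Proposition
\ref{prop:factor} give
\[
\frac1{1-nt}\le A(t)\,R\bigl(tA(t)\bigr)\le A(t)\,E\bigl(tA(t)\bigr)=\frac1{1-nt}.
\]
Both inequalities are therefore equalities. The first says that $\Phi$ is
bijective, and the second that $R(s)=E(s)$. The character is given by Lemma
\ref{lem:series}.
\end{proof}

Let $W\subseteq A$ be the span of the $f_p$ for $p$ prime. By Lemma
\ref{lem:words}, no proper nonempty suffix of a prime word is a prefix of a prime
word. Such sets of words are called combinatorially free by Anick \cite{An}, and
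the next theorem says that $R$ is a noncommutative complete intersection in his
sense. Recall that the global dimension of a connected graded algebra is the
projective dimension of its trivial module.

\begin{theorem}\label{thm:rel}
Let $G$ be connected and semisimple. There are $\kappa_d$ prime words of length
$d$, and the $f_p$ for $p$ prime form a minimal generating set of $I$. There is an
exact sequence of graded left $R$-modules
\begin{equation}\label{eq:res}
0\longrightarrow R\otimes W\longrightarrow R\otimes V\longrightarrow R
\longrightarrow\C\longrightarrow0 .
\end{equation}
In particular, $R$ has global dimension at most two.
\end{theorem}

\begin{proof}
Consider the words $rx$ with $r$ reduced and $x$ a letter. Such a word is either
reduced and nonempty, or equal to $r'p$ with $r'$ reduced and $p$ prime. In the
second case $p$ is unique, since one prime word cannot be a proper suffix of
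another. Conversely, every word $r'p$ arises in this way, because deleting its last
letter leaves a reduced word by Lemma \ref{lem:concat}. Hence
\begin{equation}\label{eq:euler}
ns\,R(s)=R(s)-1+R(s)W(s).
\end{equation}
Comparison with Theorem \ref{thm:chev} gives $W(s)=\kappa(s)$.

The rewriting in the proof of Theorem \ref{thm:chev} can be done with prime factors
only. So the reduced words span $T/TWT$. They are independent in $R$, and therefore
$TWT=I$.

Identify $R\otimes V$ with $T_+/IV$. The kernel of the multiplication
$R\otimes V\to R$ is then $I/IV$. Since $I=TW+IV$, this left module is generated by
the image of $W$. This defines \eqref{eq:res} and proves that it is exact, except
perhaps at $R\otimes W$. By \eqref{eq:euler}, the kernel there has Hilbert series
zero.

Thus $I/IV$ is free on $W$. Any homogeneous generating set of $I$ also generates
this module, so it has at least $\kappa_d$ elements of degree $d$.
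\end{proof}

The invariants are freely generated under concatenation. We now see that they are
freely generated by $W$ under insertion.

\begin{corollary}\label{cor:wolf}
Let $G$ be connected and semisimple. The map
\[
\bigoplus_{d\ge1}W_d\otimes A^{\otimes d}\longrightarrow A_+,\qquad
f\otimes f_1\otimes\cdots\otimes f_d\longmapsto f[1,f_1,\ldots,f_d],
\]
is bijective.
\end{corollary}

\begin{proof}
The two sides have the same Hilbert series, by \eqref{eq:kappa} and Theorem
\ref{thm:rel}. In view of \eqref{eq:LT}, it is enough to write each nonempty closed
word $c$ as $p[\emptyset,c_1,\ldots,c_d]$ with $p$ prime and the $c_i$ closed. This
is clear if $c$ is prime. Otherwise $c=uc'v$, where $c'$ is a proper nonempty closed
factor. We may assume that $u$ is nonempty, since if $u$ is empty then $v$ is closed
and can be used in place of $c'$. The word $uv$ is closed, so by induction it has
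the required form. Reinserting $c'$ changes only one of the $c_i$, which remains
closed.
\end{proof}

By iteration, $A_m$ has a basis indexed by the noncrossing set partitions of
$\{1,\ldots,m\}$ in which each block is labelled by a prime word of its own size.

We turn to the product in $R$. Let $M$ be the set of words that are both dominant
and reduced. By Lemmas \ref{lem:words}(a) and \ref{lem:concat}, it is a prefix
closed monoid. Let $Z$ be the set of its nonempty words that are not the product of
two nonempty words of $M$.

\begin{prop}\label{prop:cov}
Let $G$ be connected and semisimple. The algebra $R^U$ is freely generated by the
images of the $f_z$ for $z\in Z$. The multiplicity of $V_\lambda$ in $R_d$ is the
number of words in $M$ of length $d$ and weight $\lambda$.
\end{prop}

\begin{proof}
The monoid $M$ is free on $Z$. Indeed, suppose that
$z_1z_2\cdots z_k=z_1'z_2'\cdots z_l'$, with all factors in $Z$ and $z_1'=z_1v$. Then
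$v$ is a prefix of $z_2\cdots z_k$, so it lies in $M$, and hence it is empty. We
cancel $z_1$ and continue.

The leading words of the products $f_{z_1}\cdots f_{z_k}$ therefore run once through
$M$. If a polynomial has a reduced leading word $w$, its image in $R$ is a nonzero
multiple of $w$ plus a combination of smaller reduced words. So these products are
linearly independent in $R^U$.

It remains to count. By Lemma \ref{lem:words}(b), the word $r[c_0,\ldots,c_d]$ of
Proposition \ref{prop:factor} is dominant exactly when $r\in M$. Hence
$T^U(t)=A(t)M(tA(t))$, where $M(s)$ is the generating function of $M$. On the other
hand, Theorem \ref{thm:chev} gives $T^U(t)=A(t)R^U(tA(t))$. So $R^U(s)=M(s)$, and the
products form a basis of $R^U$. They are weight vectors, which gives the
multiplicities.
\end{proof}

As for commutative algebras, zero divisors can be detected on highest weight vectors.

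\begin{theorem}\label{thm:domain}
Let $G$ be connected and semisimple. Then $R$ is a domain.
\end{theorem}

\begin{proof}
If $R$ has zero divisors, it has homogeneous ones. Then for some $i$ and $j$ the set
\[
\bigl\{([f],[g])\in{\mathbb P}(R_i)\times{\mathbb P}(R_j)\ :\ fg=0\bigr\}
\]
is nonempty. It is closed and $G$-stable, so by Borel's fixed point theorem it
contains a point fixed by the Borel subgroup. This gives nonzero $f,g\in R^U$ with
$fg=0$, contrary to Proposition \ref{prop:cov}.
\end{proof}

For the torus of Example \ref{ex:torus}, the growth rate of $R$ is the connective
constant of the lattice. For a semisimple group it can be read from the invariants.

\begin{corollary}\label{cor:growth}
Let $G\ne1$ be connected and semisimple. Then $A(1/n)=\sum_d a_d\,n^{-d}$ is finite,
and
\[
\lim_{d\to\infty}(\dim R_d)^{1/d}=\frac{n}{A(1/n)} .
\]
\end{corollary}

\begin{proof}
The sequence $\dim R_d$ is submultiplicative, so the limit exists. Since $R_1\ne0$ and
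$R$ is a domain, $\dim R_d\ge1$ for all $d$. The identity $A(t)R(tA(t))=1/(1-nt)$
involves only nonnegative coefficients, so it holds numerically for $0<t<1/n$. It
follows that $tA(t)<1$ on this interval, and so $s_0=A(1/n)/n$ is at most $1$. The
same identity shows that $R(s)$ is finite for $0<s<s_0$ and tends to infinity as
$s\to s_0$. Hence $s_0$ is its radius of convergence.
\end{proof}

\begin{exem}
For $SL_2$ acting on $\C^2$, the only prime word is $12$ and $R=\C[x_1,x_2]$. For
$SO_3$ acting on $\C^3$, the $a_d$ are the Riordan numbers, which count the
noncrossing set partitions without singletons. So $\kappa_1=0$ and $\kappa_d=1$ for
all $d\ge2$. Here $R$ is a domain that is not finitely presented, and
$R(s)=(1-s)/(1-2s)^2$.
\end{exem}

The following table lists $\dim R_d$ for a few representations. The entries are
obtained from the numbers $a_d$ through \eqref{eq:kappa} and Theorem \ref{thm:chev}.
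\[
\begin{array}{c|ccccccc}
(G,V)\,\backslash\, d&0&1&2&3&4&5&6\\ \hline
(SL_2,\C^2)&1&2&3&4&5&6&7\\
(SO_3,\C^3)&1&3&8&20&48&112&256\\
(SL_3,\C^3)&1&3&9&26&75&216&620\\
(Sp_4,\C^4)&1&4&15&56&208&772&2862\\
(G_2,\C^7)&1&7&48&328&2239&15278&104233
\end{array}
\]

\section{The groups that satisfy Chevalley's theorem}\label{sec:converse}

Now $G$ is again any reductive subgroup of $GL(V)$, and $G^\circ$ is its identity
component. We first set aside the variables that do not occur in any invariant.

\begin{defn}
The module $V$ is \emph{full} if the dual of each irreducible submodule of $V$ occurs
in $T$.
\end{defn}

A self-dual module is full. So is every module over a finite or semisimple group,
since the determinant of each submodule is then a character of finite order. In
general, let $V_0$ be the sum of the irreducible submodules whose duals occur in $T$.
If a product $L_1\otimes\cdots\otimes L_d$ of irreducible submodules of $V$ contains a
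nonzero invariant, then each $L_i^*$ occurs in the product of the others. It follows
that $A\subseteq T(V_0)$ and that $V_0$ is full. The algebra $R$ is the free product of
the coinvariant algebra of $V_0$ and the free algebra on a complement of $V_0$. So
nothing is lost if we replace $V$ by $V_0$ and $G$ by its image in $GL(V_0)$.

Since $V$ is faithful, every irreducible $G$-module occurs in a tensor power of
$V\oplus V^*$. Hence, if $V$ is full, every irreducible $G$-module occurs in $T$, and
by Lemma \ref{lem:onto} it occurs in $R$.

We will use one result from ring theory.

\begin{prop}[Bergman and Isaacs \cite{BI}]\label{prop:BI}
Let a finite group act by automorphisms on an associative $\C$-algebra, not assumed to
have a unit. If zero is the only fixed element, then the algebra is nilpotent.
\end{prop}

\begin{theorem}\label{thm:main}
Let $G\subseteq GL(V)$ be reductive, and suppose that $V$ is full. The following are
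equivalent.
\begin{enumerate}
\item $G$ is connected and semisimple (possibly trivial).
\item Insertion gives an isomorphism
$\bigoplus_{d\geq0} H_d\otimes (T^G)^{\otimes(d+1)}\simeq T$.
\item $T/T^G$ is a free bimodule over $T^G$.
\item The Hilbert series of $R$ is $\bigl(1-ns+\kappa(s)\bigr)^{-1}$.
\item $R$ has global dimension at most two.
\item $R$ is a domain.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{thm:chev}, \ref{thm:rel} and \ref{thm:domain}, (1) implies (2), (5)
and (6). Conditions (2) and (4) are equivalent by Lemma \ref{lem:series}, and (2)
implies (3) by the observation after \eqref{eq:Phi}. Three implications remain.

\smallskip
\emph{(5) implies (4).} The bar complex of $R$ is $G$-equivariant, and so
\[
\ch R(s)\cdot\sum_i(-1)^i\ch\operatorname{Tor}^R_i(\C,\C)(s)=1 .
\]
Here $\operatorname{Tor}_1=V/V^G$. The space $\operatorname{Tor}_2$ is the space of
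minimal generators of the kernel of $T(V/V^G)\to R$. This ideal is generated by
invariants, so $G$ acts trivially on $\operatorname{Tor}_2$. The higher terms vanish by
(5). Thus $\ch R(s)=(1-\chi s+\gamma(s))^{-1}$ for a series $\gamma$ with scalar
coefficients and no constant term. Let $B(t)$ be the unique series that satisfies
$B(t)=1+\gamma(tB(t))$. Then
\[
B(t)\ch R\bigl(tB(t)\bigr)=\frac1{1-\chi t}.
\]
Take the multiplicity of the trivial character on both sides. Since $R^G=\C$, we find
$B(t)=A(t)$. Hence $\gamma=\kappa$, which gives (4).

\smallskip
\emph{(6) implies (1).} The finite group $G/G^\circ$ acts on $R_+^{G^\circ}$ with no
nonzero fixed element. By Proposition \ref{prop:BI} this algebra is nilpotent, so it is
zero by (6). But every nontrivial irreducible module of $G/G^\circ$ occurs in it. Hence
$G$ is connected.

If $G$ is not semisimple, it has a nontrivial one dimensional character $\theta$. There
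are nonzero homogeneous $f,g\in R_+$ on which $G$ acts by $\theta$ and $\theta^{-1}$.
Then $fg\in R_+^G=0$, contrary to (6).

\smallskip
\emph{(3) implies (1).} The algebra $A\otimes A^{op}$ is contained in $T\otimes T^{op}$,
which is a domain, as one sees from leading terms. A free $A$-bimodule is therefore
torsion free. So (3) implies that for each $f\in T$ outside $A$ the map
\[
\mu_f\colon A\otimes A\longrightarrow T,\qquad a\otimes b\longmapsto afb,
\]
is injective.

Suppose that $G/G^\circ$ has order $q>1$. Choose a homogeneous nontrivial irreducible
submodule $L\subseteq T^{G^\circ}$, of dimension $\ell$ and character $\psi$, and a
nonzero $f\in L$. The product $L^j\subseteq T$ is isomorphic to $L^{\otimes j}$, so
\[
\dim (L^j)^G=\frac1q\sum_{\sigma\in G/G^\circ}\psi(\sigma)^j .
\]
Let $j$ be a multiple of $q$. If $\sigma$ acts on $L$ as a scalar, then
$\psi(\sigma)^j=\ell^j$, and otherwise $|\psi(\sigma)|<\ell$. Hence the dimension is at
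least $\ell^j/(2q)$ when $j$ is large. For multiples $m$ of $q$, the subspace
\[
\bigoplus_{i+j=m}(L^i)^G\otimes(L^j)^G\subseteq A\otimes A
\]
thus has dimension at least $(m/q-C)\,\ell^m/(4q^2)$, for a constant $C$. It is sent by
$\mu_f$ into $L^{m+1}$, which has dimension $\ell^{m+1}$. For large $m$ this contradicts
injectivity. So $G$ is connected.

Finally, if $G$ has a nontrivial one dimensional character $\theta$, choose nonzero
homogeneous $f,g\in T_+$ on which $G$ acts by $\theta$ and $\theta^{-1}$. Then
$fg\otimes1-1\otimes gf$ is a nonzero element of the kernel of $\mu_f$. This
contradiction shows that $G$ is semisimple.
\end{proof}

The same groups can be recognized from the dimensions of their invariants alone.

\begin{corollary}\label{cor:cum}
A reductive group is connected and semisimple if and only if, for each of its
representations, all the free cumulants of the character are nonnegative.
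\end{corollary}

\begin{proof}
For a connected semisimple group, apply Theorem \ref{thm:rel} to its image in the
representation. If the group is connected but not semisimple, take
$\chi=\theta+\theta^{-1}$ with $\theta$ a nontrivial one dimensional character. The
moments $a_1,\ldots,a_4$ are $0,2,0,6$, so $\kappa_4=-2$.

If the group has $n>1$ components, take the regular representation of the group of
components. Then $a_d=n^{d-1}$ for $d\geq1$, and $\kappa_2=n-1>0$. Suppose that all the
$\kappa_d$ are nonnegative. Then \eqref{eq:kappa} gives $A(t)\ge\kappa_2t^2A(t)^2$ for
$0<t<1/n$. This is impossible, because $A(t)\to\infty$ as $t\to1/n$.
\end{proof}

For an arbitrary reductive group, our theorem accounts for the semisimple part. What is
left is a subalgebra on which $G$ acts through a finite extension of a torus.

\begin{corollary}\label{cor:red}
Let $G$ be reductive, let $N$ be the derived group of $G^\circ$, and let $H'$ be the
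space of two-sided harmonics of $N$. Insertion induces an isomorphism of graded vector
spaces
\[
\bigoplus_{d\ge0}H'_d\otimes(R^N)^{\otimes(d+1)}\simeq R .
\]
\end{corollary}

\begin{proof}
Put $J=I\cap T^N$, so that $R^N=T^N/J$. By Theorem \ref{thm:chev},
$T\simeq\bigoplus_dH'_d\otimes(T^N)^{\otimes(d+1)}$. It suffices to show that $I$ is
spanned by the elements $h[f_0,\ldots,f_d]$ with $h\in H'_d$, all the $f_i$ in $T^N$ and
at least one of them in $J$. These elements lie in $I$. Conversely, $I$ is spanned by the
insertions of a $G$-invariant of positive degree into a gap of some $h[f_0,\ldots,f_d]$,
with the $f_i\in T^N$ homogeneous. That gap belongs to one of the $f_i$, which becomes an
element of $J$.
\end{proof}

\section{The coinvariants of the symmetric group}\label{sec:sym}

Let $\s_n$ permute the variables $x_1,\ldots,x_n$, where $n\ge2$. Then $A$ is the algebra
$NCSym_n$ of \cite{BRRZ}, and $a_d$ is the Bell number for $d\le n$. Proposition
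\ref{prop:BI} shows that $R$ is finite dimensional, and Theorem \ref{thm:main} shows that
$\Phi$ has a kernel. We now locate the first degree of this kernel up to a constant factor.

A set partition of $\{1,\ldots,d\}$ is \emph{connected} if no proper nonempty interval is a
union of blocks. Let $b_d$ be the number of such set partitions; the sequence begins
$1,1,1,2,6,21,85$. Lehner \cite{Le} showed that the $b_d$ are the free cumulants of the
Bell numbers. Thus $\kappa_d=b_d$ for $d\le n$.

\begin{theorem}\label{thm:sym}
For $\s_n$, the map $\Phi$ is bijective in all degrees at most $n/2$, and it is not
injective in degree $3n-3$. For $d\le n/2$, the trace of a permutation $\sigma$ on $R_d$ is
the coefficient of $s^d$ in
\[
\frac1{1-\fix(\sigma)\,s+\sum_{k\ge1}b_ks^k},
\]
where $\fix(\sigma)$ is the number of fixed points of $\sigma$.
\end{theorem}

\begin{proof}
Let $m=\lfloor n/2\rfloor$, and let $S\simeq\s_{n-m}$ be the subgroup that fixes each of
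$1,\ldots,m$. For $d\le m$, the module $T_d$ is a sum of permutation modules on the cosets
of subgroups $\s_{n-k}$ with $k\le m$. By Frobenius reciprocity, each of its irreducible
constituents has a nonzero $S$-fixed vector. The same is then true for the source of $\Phi$
in degrees at most $m$. So it is enough to show that $\Phi$ is injective on $S$-fixed
vectors in these degrees.

A \emph{pattern} $\pi$ of length $d$ consists of letters from $\{x_1,\ldots,x_m\}$ written
in some of $d$ places, together with a set partition of the remaining places. Let $p_\pi$
be the sum of all words that have the prescribed letters and are constant on each block.
Since $m\le n-m$, the patterns of length $d\le m$ index the $S$-orbits of words of length
$d$: the blocks record which of the letters $x_{m+1},\ldots,x_n$ in a word are equal.
Moreover, $p_\pi$ is the orbit sum indexed by $\pi$ plus orbit sums with fewer blocks. Hence
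the $p_\pi$ form a basis of $T_d^S$.

Call an interval of places \emph{closed} if it is a union of blocks, and call $\pi$
\emph{reduced} if it has no nonempty closed interval. If $\pi$ is not reduced, then
$p_\pi\in I$. So for $d\le m$, the dimension of $H_d^S\simeq R_d^S$ is at most the number of
reduced patterns of length $d$.

Two closed intervals that overlap or are adjacent have a closed union. The maximal closed
intervals of a pattern are therefore separated from one another. Deleting them leaves a
reduced pattern, since a closed interval of what remains would extend to a closed interval
of the original pattern. Conversely, insert set partitions into the gaps of a reduced
pattern $\rho$. A closed interval of the result meets the places of $\rho$ in a closed
interval of $\rho$, and hence not at all. So every pattern is obtained in exactly one way by
inserting set partitions, possibly empty, into the gaps of a reduced pattern.

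Since $a_d$ counts set partitions for $d\le m$, it follows that in each degree at most $m$
the $S$-fixed part of the source of $\Phi$ has dimension at most that of $T^S$. It maps onto
$T^S$ by Lemma \ref{lem:onto}, so this map is injective. The formula for the trace now comes
from Lemma \ref{lem:series}.

For the remaining assertion, let $f\in T_{n-1}$ be the antisymmetrization of
$(x_1-x_n)\cdots(x_{n-1}-x_n)$ over its $n-1$ places. It is nonzero and transforms by the
sign character, so $f^2\in A$. Choose $z$ of degree $n-1$ in the sign component of the
source, with $\Phi(z)=f$. Then $z$ lies in the summands $d\ge1$ of \eqref{eq:Phi}, which
form a free $A$-bimodule. Hence $f^2z-zf^2$ is nonzero. It has degree $3n-3$, and its image
under $\Phi$ is $f^3-f^3=0$.
\end{proof}

\end{document}
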